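\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\ETNC}{\mathrm{ETNC}}
\newcommand{\SSC}{\mathrm{SSC}}
\numberwithin{equation}{section}

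\title[The ETNC for affine Galois groups]{On the equivariant Tamagawa number
conjecture for affine Galois groups and the class number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a Galois extension of number fields whose group is the affine group
of $\F_q$, and suppose that the fixed field of the translations is abelian over
$\Q$. Johnston and Nickel proved the strong Stark conjecture for $L/K$, together
with the $p$-part of the equivariant Tamagawa number conjecture at $s=0$ for
every prime $p \nmid q$. We give a short proof of both statements at once. One
identity in the integral group ring and one short exact sequence reduce them to
the abelian case and the analytic class number formula. We then prove Burns'
conjecture on annihilators of class groups for these extensions, with no loss of
a factor $2$ when $q$ is even.
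\end{abstract}

\maketitle

\section{Introduction}

The equivariant Tamagawa number conjecture (ETNC) of Burns and Flach \cite{BF01}
predicts the leading terms of the $L$-functions of a motive with coefficients.
For the motive $h^0(\Spec(L))$ of a Galois extension of number fields $L/K$ with
group $G$, it says that an element $T\Omega(L/K,0)$ of the relative $K$-group
$K_0(\Z[G],\R)$ is zero. When $G$ is trivial this is the analytic class number
formula. When $L/\Q$ is abelian it is a theorem of Burns and Greither
\cite{BG03} and Flach \cite{Fla11}.

Now let $G=\Aff(q)$ be the group of affine transformations of the finite field
$\F_q$, let $N$ be the subgroup of translations, and suppose that $L^N/\Q$ is
abelian. This last condition is automatic if $K=\Q$. Johnston and Nickel
\cite[Theorem 4.6]{JN16} showed that Chinburg's strong Stark conjecture then
holds for $L/K$, and that the $p$-part of $T\Omega(L/K,0)$ vanishes for every
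prime $p\nmid q$. This is the leading result of their article, and it is the one
that we reprove here, in full, as Theorem \ref{thm:main}.

Apart from the abelian case, their proof has three ingredients. The strong Stark
conjecture is established one character at a time, using Tate's theorem on
rational-valued characters \cite[Chapter II, Theorem 6.8]{Tat84}. A maximal
order is split off from $\Z_p[G]$ by means of Jacobinski's conductor formula and
the character theory of Frobenius groups. Finally, a description by reduced
norms of the torsion in relative $K$-groups is used to put these together. The
later accounts known to us, such as \cite{Nic17} and \cite{JN20}, rely on the
results of \cite{JN16} at this point.

Our proof uses none of the three. We embed $\Z[G]$ in the order
\[
\fA=\Z[G/N]\times M_{q-1}(\Z),
\]
and exhibit $q$ times each matrix unit as an element of $\Z[G]$. The two rings
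therefore agree away from $q$, and both assertions of the theorem follow from
the ETNC over $\fA$. Let $F$ be the fixed field of the stabiliser of a point, so
that $[F:K]=q$. The permutation module on $\F_q$ shows that the image of
$T\Omega(L/K,0)$ in $K_0(\fA,\R)$ is the pair
\[
\bigl(\,T\Omega(L^N/K,0),\ \ T\Omega(F/F,0)-T\Omega(K/K,0)\,\bigr).
\]
The first entry vanishes by the abelian case, and the second by the class number
formula. The complete argument consists of Lemma \ref{lem:order}, Proposition
\ref{prop:K} and the proof of Theorem \ref{thm:main}. As in \cite{JN16}, we
quote the abelian case. It cannot be dispensed with, because the theorem implies
the ETNC for $L^N/K$ (Remark \ref{rmk:necessary}).

The idea of separating $\Z_p[G/N]$ from the rest of the group ring is that of
Johnston and Nickel, and $\fA$ is a global version of their hybrid orders. The
use of class number formulae of subfields is classical, and underlies Tate's
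theorem. For $\Aff(q)$, Bullach and Mac\'ias Castillo \cite[\S 3.2]{BM23} have
used the formulae for $L$ and $L^N$ to study $L/L^N$. These control the
$(q-1)$st power of the relevant invariant, and Tate's theorem is still invoked
for its rationality. The simplification here comes from the fact that the Morita
equivalence for $M_{q-1}(\Z)$ is given, over $\Z$, by a difference of two
permutation modules. Thus no roots are extracted, and rationality is a
consequence of the argument.

We then turn to the conjecture of Burns \cite{Bur11} on the annihilation of
class groups. For the extensions above it is proved in
\cite[Theorem 7.6]{JN16}, up to a factor $2$ if $q$ is even, by sharpening a
general theorem of Burns on the consequences of the strong Stark conjecture. In
Theorem \ref{thm:ann} we obtain it without that factor, directly from the
abelian case and the class number formulae for $F$ and $K$.

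For completeness, \S\ref{subsec:general} contains a brief proof of the general
reduction principle \cite[Theorem 4.3]{JN16}, which we do not otherwise need. We
do not revisit the other applications in \cite{JN16}, such as those to dihedral
extensions, and we make no claim about the ETNC over $\Z_p[G]$ when $p\mid q$.

\subsection*{Notation and conventions}
Groups and rings act on the left unless we say otherwise. We use the following
notation.

\medskip

\begin{tabular}{ll}
$\nu_U$ & the sum of the elements of a finite group $U$, in its group ring\\
$e_U$ & the idempotent $|U|^{-1}\nu_U$\\
$P^U$, $P_U$ & the invariants and coinvariants of a $U$-module $P$\\
$\R P$ & the tensor product $\R\otimes_\Z P$, and likewise for $\Q$ and $\C$\\
$\zeta(\Lambda)$ & the centre of a ring $\Lambda$
\end{tabular}

\section{The integral group ring of an affine group}\label{sec:ring}

Let $q$ be a prime power and let $G=\Aff(q)$ be the group of maps
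$z\mapsto az+b$ with $a\in\F_q^\times$ and $b\in\F_q$. Then $G=N\rtimes H$,
where $N$ consists of the translations $t_b\colon z\mapsto z+b$ and
$H\simeq\F_q^\times$ is the stabiliser of $0$. We keep this notation everywhere
except in \S\ref{subsec:general}.

The permutation module $\Z[G/H]$ has a basis of symbols $[c]$ with $c\in\F_q$.
Its augmentation map gives an exact sequence
\begin{equation}\label{eq:V}
0\longrightarrow V\longrightarrow\Z[G/H]\longrightarrow\Z\longrightarrow0,
\end{equation}
in which $V$ has the $\Z$-basis $v_c=[c]-[0]$ with $c\in\F_q^\times$. The
projection $\pi\colon\Z[G]\to\Z[G/N]$ and the action $\rho$ of $\Z[G]$ on $V$
define a ring homomorphism
\[
\iota=(\pi,\rho)\colon\Z[G]\longrightarrow\fA:=\Z[G/N]\times\End_\Z(V).
\]

\begin{lemma}\label{lem:order}
The map $\iota$ is injective and its image contains $q\fA$.
\end{lemma}

\begin{proof}
For $a,b\in\F_q^\times$ put $u=(t_b-1)\nu_Ht_{-a}$, so that $\pi(u)=0$. Let
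$\sigma=\sum_{c\in\F_q}[c]$. Then $\nu_H[0]=(q-1)[0]$, while
$\nu_H[c]=\sigma-[0]$ for $c\neq0$. Hence for $c\in\F_q^\times$ we have
\[
\nu_Ht_{-a}v_c=\nu_H([c-a]-[-a])=
\begin{cases}
q[0]-\sigma&\text{if }c=a,\\
0&\text{if }c\neq a.
\end{cases}
\]
So $u$ sends $v_a$ to $qv_b$ and kills the other basis vectors. The image of
$\iota$ therefore contains $0\times q\,\End_\Z(V)$, and as $\pi$ is surjective
it contains $q\fA$. Both rings are free of rank $q(q-1)$ over $\Z$, so $\iota$
is injective.
\end{proof}

From now on we regard $\fA$ as an order in $\Q[G]$ containing $\Z[G]$.

\section{Relative algebraic $K$-groups}

\subsection{Background}\label{subsec:K}
We use only the formal properties of relative $K$-groups, for which see
\cite[Chapter 15]{Swa68} and \cite[\S 49]{CR}. Let $\Lambda$ be an order in a
semisimple $\Q$-algebra. The group $K_0(\Lambda,\R)$ is generated by triples
$[P,g,Q]$, with $P$ and $Q$ finitely generated projective $\Lambda$-modules and
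$g\colon\R P\to\R Q$ an isomorphism over $\R\Lambda$. The relations say that
these symbols are additive in short exact sequences and under composition of
isomorphisms. The construction respects finite products of rings and Morita
equivalence.

An element is called \emph{rational} if it lies in the subgroup
\begin{equation}\label{eq:rational}
K_0(\Lambda,\Q)=\ker\bigl(K_0(\Lambda,\R)\to K_0(\Q\Lambda,\R)\bigr)
\simeq\bigoplus_pK_0(\Z_p\otimes\Lambda,\Q_p).
\end{equation}
Its components on the right are then called its \emph{$p$-parts}.

Extension of scalars along $\pi$ and $\iota$ induces maps $\quot^G_{G/N}$ and
$\iota_*$ on $K_0(\Z[G],\R)$. For a subgroup $U$ of $G$, the functor
$P\mapsto P_U=\Z[U\backslash G]\otimes_{\Z[G]}P$ induces a map
\[
K_0(\Z[G],\R)\longrightarrow K_0(\Z,\R),\qquad x\mapsto x_U.
\]
This is restriction to $U$ followed by passage to the trivial quotient of $U$.

\subsection{Extension of scalars to $\fA$}
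Let $W=\Hom_\Z(V,\Z)$, the right module of row vectors over the matrix ring
$\End_\Z(V)$. The Morita equivalence $W\otimes_{\End_\Z(V)}-$ gives an
identification
\[
K_0(\fA,\R)=K_0(\Z[G/N],\R)\oplus K_0(\Z,\R).
\]

\begin{prop}\label{prop:K}
For every $x\in K_0(\Z[G],\R)$ we have
\[
\iota_*(x)=\bigl(\quot^G_{G/N}(x),\ x_H-x_G\bigr).
\]
\end{prop}

\begin{proof}
The first component is correct by definition. The second is induced by the
functor $P\mapsto W\otimes_{\Z[G]}P$. The $\Z$-dual of \eqref{eq:V} is an exact
sequence of right $\Z[G]$-modules $0\to\Z\to\Z[H\backslash G]\to W\to0$.
Tensoring it with a finitely generated projective module $P$ gives an exact
sequence of free abelian groups
\[
0\longrightarrow P_G\longrightarrow P_H\longrightarrow
W\otimes_{\Z[G]}P\longrightarrow0.
\]
After tensoring with $\R$, this is natural in the $\R[G]$-module $\R P$. Each
generator $x=[P,g,Q]$ thus yields a short exact sequence of triples, whose
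classes are $x_G$, $x_H$ and the second component of $\iota_*(x)$.
\end{proof}

\section{The equivariant Tamagawa number conjecture}

\subsection{Notation and known results}\label{subsec:known}
For a Galois extension of number fields $k'/k$ and an integer $r$, let
\[
T\Omega(k'/k,r)\in K_0(\Z[\Gal(k'/k)],\R)
\]
be the element attached to $h^0(\Spec(k'))(r)$ in \cite[Conjecture 4]{BF01}. We
write $\ETNC(k'/k,r)$ for the statement that it is zero, and $\ETNC_p(k'/k,r)$
for the statement that it is rational and its $p$-part is zero. The ETNC over a
larger order says that it becomes zero after extension of scalars to that order
\cite[Theorem 4.1]{BF01}.

As in \cite{JN16}, we write $\SSC(k'/k)$ for the ETNC at $r=0$ over a maximal
order containing the group ring. The choice of maximal order is immaterial, and
this is the strong Stark conjecture \cite[Conjecture 2.2]{Chi83} by
\cite[\S 3, Corollary 1]{BF03}.

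We need three facts.

\begin{itemize}
\item[(a)] \emph{Functoriality} \cite[Proposition 4.1]{BF01}. Restriction to a
subgroup $U$ sends $T\Omega(k'/k,r)$ to $T\Omega(k'/k'^U,r)$. Passage to the
quotient by a normal subgroup $U$ sends it to $T\Omega(k'^U/k,r)$.

\item[(b)] \emph{The class number formula}. For every number field $k$ we have
$T\Omega(k/k,0)=0$. Indeed, for the trivial group the conjecture says that the
leading term of $\zeta_k(s)$ at $s=0$ is $\pm hR/w$, with the usual meaning of
these letters (see \cite[Proposition 3.4]{BKS16} for the translation).

\item[(c)] \emph{The abelian case} \cite{BG03,Fla11}. If $k'/\Q$ is abelian and
$r\leq0$, then $\ETNC(k'/k,r)$ holds for every subfield $k$ of $k'$.
\end{itemize}

\subsection{Affine Galois groups}
We can now prove \cite[Theorem 4.6]{JN16}.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $L/K$ be a Galois extension of number fields
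with group $G=\Aff(q)$. Suppose that $L^N/\Q$ is abelian or, more generally,
that $\ETNC(L^N/K,0)$ holds. Then $\SSC(L/K)$ is true, and so is
$\ETNC_p(L/K,0)$ for every prime $p\nmid q$.
\end{theorem}

\begin{proof}
Put $x=T\Omega(L/K,0)$ and $F=L^H$. By Proposition \ref{prop:K} and (a),
\begin{equation}\label{eq:main}
\iota_*(x)=\bigl(T\Omega(L^N/K,0),\ T\Omega(F/F,0)-T\Omega(K/K,0)\bigr).
\end{equation}
The first entry is zero by (c) or by hypothesis, and the second is zero by (b).
So $x$ vanishes over $\fA$. It therefore vanishes over a maximal order
containing $\fA$, which is $\SSC(L/K)$. It also vanishes over $\Q\fA=\Q[G]$, so
it is rational by \eqref{eq:rational}. Finally, if $p\nmid q$ then
$\Z_p\otimes\fA=\Z_p[G]$ by Lemma \ref{lem:order}. The $p$-part of $x$ is then
that of $\iota_*(x)$, which is zero.
\end{proof}

\begin{remark}\label{rmk:necessary}
Conversely, the conclusion of Theorem \ref{thm:main} implies $\ETNC(L^N/K,0)$.
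At primes $p\nmid q$ this follows from (a). At the prime $p\mid q$ it follows
from $\SSC(L/K)$, because $\Z_p[G/N]$ is then a maximal order.
\end{remark}

\begin{remark}
Formula \eqref{eq:main} holds with any integer $r$ in place of $0$, by the same
proof. If $L$ is totally real and $r<0$ is odd, then $\ETNC_p(F/F,r)$ and
$\ETNC_p(K/K,r)$ hold for odd $p$ by Wiles' proof of the main conjecture (see
\cite[\S 1.3]{HK03}). When $L^N/\Q$ is abelian we thus also recover
$\ETNC_p(L/K,r)$ for all $p\nmid2q$, a part of \cite[Theorem 4.20]{JN16}.
\end{remark}

\subsection{Other Galois groups}\label{subsec:general}
In this subsection only, $L/K$ has an arbitrary Galois group $G$ and $N$ is any
normal subgroup. The next statement combines \cite[Theorem 4.3]{JN16} with the
sufficient condition in \cite[Proposition 2.7]{JN16}. The arguments are
standard; for the second compare \cite[\S 16.4]{Ser77} and
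\cite[Remark 2.4]{JN16}. We record them to show that reduced norms and the
conductor formula can be avoided here too.

\begin{prop}
Let $p$ be a prime and let $\Z_p[G]\subseteq\Lambda\subseteq\fM$ be
$\Z_p$-orders in $\Q_p[G]$, with $\fM$ maximal.
\begin{itemize}
\item[(i)] Suppose that $\Lambda=\Z_p[G]e_N\times\Gamma$, where $\Gamma$ is
maximal or $K_0(\Gamma,\Q_p)$ is torsion-free. Suppose that $T\Omega(L/K,r)$ is
rational, with $p$-part $x$. Then $x$ vanishes over $\Lambda$ if and only if it
vanishes over $\fM$ and $\ETNC_p(L^N/K,r)$ holds.
\item[(ii)] If $p\nmid|G|/\psi(1)$ for every irreducible character $\psi$ whose
kernel does not contain $N$, then $\Z_p[G]=\Z_p[G]e_N\times\fM(1-e_N)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) In view of (a), we need only show that if $x$ vanishes over $\fM$ then it
vanishes over $\Gamma$. If $\Gamma$ is maximal, it is a direct factor of $\fM$
and this is clear. In the other case it suffices to show that $x$ is torsion.
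The map $K_0(\Z_p[G])\to K_0(\Q_p[G])$ is injective by Swan's theorem
\cite[(32.1)]{CR}, so $x$ is the boundary of some $y\in K_1(\Q_p[G])$. As $x$
vanishes over $\fM$, the class $y$ is represented in some $\GL_n(\fM)$. The
subgroup $\GL_n(\Z_p[G])$ of this compact group is open, and so has finite
index. Hence a power of $y$ has boundary zero.

(ii) By Fourier inversion, the coefficient of $g\in G$ in an element $z$ of
$\fM(1-e_N)$ is $\sum_\psi|G|^{-1}\psi(1)\psi(zg^{-1})$. Each $\psi(zg^{-1})$ is
integral over $\Z_p$, and is zero if $N\subseteq\ker\psi$. Hence
$\fM(1-e_N)\subseteq\Z_p[G]$, which gives the claim.
\end{proof}

\section{Annihilation of class groups}

We return to an extension $L/K$ with group $G=\Aff(q)$, and put $M=L^N$ and
$F=L^H$. As in \cite[Theorem 7.6]{JN16} we take $G$ to be a Frobenius group,
that is, $q>2$. Then $N$ is the commutator subgroup of $G$. By Lemma
\ref{lem:order} we have $\zeta(\R[G])=\R[G/N]\times\R$, where the second factor
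belongs to the character $\chi$ of $V$.

\subsection{Denominator ideals}
Let $\mathcal I(G)$ be the ring generated over $\zeta(\Z[G])$ by the reduced
norms $\nr(B)$ of all square matrices $B$ over $\Z[G]$. Each such $B$ has a
generalised adjoint $B^*$ over $\Q[G]$, which satisfies $B^*B=\nr(B)$. The
denominator ideal $\mathcal H(G)$ consists of those $a\in\zeta(\Z[G])$ for which
every $aB^*$ has entries in $\Z[G]$. We use only the evident inclusion
$\mathcal H(G)\mathcal I(G)\subseteq\Z[G]$.

For odd $q$ the following lemma is contained in \cite[Proposition 6.7]{JN16}.
For even $q$ the denominator ideal was determined by Watson
\cite[Example 3.6.6]{Wat18}. One formula covers both cases.

\begin{lemma}\label{lem:denominator}
We have $\mathcal I(G)=\Z[G/N]\times\Z$ and
$\mathcal H(G)\subseteq\Z[G]\nu_N+\Z(q-\nu_N)$.
\end{lemma}

\begin{proof}
The reduced norm is the pair of determinants $(\det\pi,\det\rho)$, so
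$\mathcal I(G)\subseteq\Z[G/N]\times\Z$. We have $\rho(\nu_N)=0$, and
$\rho(\nu_H)$ is the matrix of size $q-1\geq2$ with all entries $1$. Thus
$\rho(\nu_H)$ and $\rho(q-1-\nu_H)$ are singular, and
\[
\nr(\nu_N)-\nr(\nu_H)-\nr(q-1-\nu_H)=(1,0)=e_N.
\]
So $\mathcal I(G)$ contains $1-e_N=(0,1)$ and $\nr(g)e_N=(\pi(g),0)$ for all
$g\in G$, which gives the equality. If $a\in\mathcal H(G)$, then $ae_N$ and
$a(1-e_N)$ lie in $\Z[G]$. The former is $N$-invariant and so lies in
$\Z[G]\nu_N$. The latter is a rational multiple of $q-\nu_N$, and the
coefficient of $t_1$ shows that it is an integer multiple.
\end{proof}

\subsection{The conjecture of Burns}
Fix a finite set $S$ of places of $K$ that contains the ramified places and the
set $S_\infty$ of infinite places. Let $\Sigma\subsetneq S$ consist of $d\geq0$
places that split completely in $L$, and let $T$ be a finite set of places
disjoint from $S$.

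For an intermediate field $k$, let $E_k$ be the unit group of the ring
$\mathcal O_{k,S}$ of $S$-integers, and let $E_k^T$ be the subgroup of units
congruent to $1$ at all places above $T$. We require $E_L^T$ to be torsion-free.
Write $\cl_S(k)$ for the class group of $\mathcal O_{k,S}$ and $\cl_S^T(k)$ for
its ray class group modulo the places above $T$. Let $X_k$ be the group of
integral combinations, with coefficient sum zero, of the places of $k$ above
$S$. We have the Dirichlet isomorphism
\[
\lambda_k\colon\R E_k\longrightarrow\R X_k,\qquad
\epsilon\mapsto-\sum_u\log|\epsilon|_u\cdot u.
\]

For an irreducible character $\psi$ of $G$, let $V_\psi$ be its representation,
$e_\psi$ its idempotent and $\check\psi$ its contragredient. Let
$L_{S,T}(s,\psi)$ be the $S$-truncated, $T$-modified Artin $L$-function. Given
$\phi\in\Hom_G(E_L,X_L)$, put
\[
\xi(\phi)=\sum_\psi\Bigl(\lim_{s\to0}s^{-d\psi(1)}L_{S,T}(s,\check\psi)\Bigr)
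\det\bigl(\lambda_L^{-1}\phi\mid\Hom_G(V_\psi,\C E_L)\bigr)e_\psi.
\]
This is the element of $\zeta(\R[G])$ written $\theta^{(d)}_{S,T}(0)R(\phi)$ in
\cite{JN16}. We state the conjecture of \cite{Bur11} in the form considered in
\cite[Conjecture 7.1]{JN16}.

\begin{conj}[Burns]\label{conj:Burns}
Each $\xi(\phi)$ lies in $\mathcal I(G)$. Moreover, let $a\in\mathcal H(G)$ and
$S_\infty\cup\Sigma\subseteq S'\subseteq S$. If $d=0$ or $S'=S$, then
$a\xi(\phi)$ annihilates $\cl_{S'}(L)$. Otherwise $ba\xi(\phi)$ does so whenever
$b\in\Z[G]$ annihilates $\Z[G/G_w]$, where $G_w$ is the decomposition group of
some place $w$ above $S\setminus S'$.
\end{conj}

We shall use the following known results.

\begin{itemize}
\item[(d)] The order of vanishing of $L_{S,T}(s,\check\psi)$ at $s=0$ is the
multiplicity of $\psi$ in $\C X_L$ \cite[Chapter I, Proposition 3.4]{Tat84}.

\item[(e)] The leading term of $\zeta_{k,S,T}(s)$ at $s=0$ is
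$\pm|\cl_S^T(k)|R_k$, where $R_k=|\det\lambda_k|$ is computed in $\Z$-bases of
$E_k^T$ and $X_k$. This is the class number formula in the form of
\cite[\S 1]{Gro88}.

\item[(f)] Suppose that $\ETNC(M/K,0)$ holds for the abelian extension $M/K$.
For $\phi'\in\Hom_{G/N}(E_M,X_M)$, the element $\xi(\phi')$ defined for $M/K$
lies in $\Z[G/N]$. It annihilates $\cl_{S'}(M)$ if
$S_\infty\cup\Sigma\subseteq S'\subseteq S$ and $S'\neq\Sigma$. This follows
from \cite[Theorems 1.5(i) and 1.10]{BKS16}, which are phrased in terms of the
values of Rubin--Stark elements; that $\xi(\phi')$ is such a value is explained
in \cite[\S 2]{BM23}.
\end{itemize}

\subsection{Proof for affine Galois groups}

\begin{theorem}\label{thm:ann}
Suppose that $L^N/\Q$ is abelian or, more generally, that $\ETNC(L^N/K,0)$
holds. Then Conjecture \ref{conj:Burns} is true for $L/K$.
\end{theorem}

\begin{proof}
We may assume that $S'\neq\Sigma$. This is automatic if $d=0$ or $S'=S$. In the
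other cases we may add to $S'$ the place $v$ below $w$, because the kernel of
$\cl_{S'}(L)\to\cl_{S'\cup\{v\}}(L)$ is a quotient of $\Z[G/G_w]$ and so is
killed by $b$.

Write $\xi=\xi(\phi)=(\xi_1,\xi_2)\in\R[G/N]\times\R$. By Lemma
\ref{lem:denominator} it suffices to prove that $\xi_1\in\Z[G/N]$ and
$\xi_2\in\Z$, and that both $\nu_N\xi$ and $(q-\nu_N)\xi=\xi_2(q-\nu_N)$
annihilate $\cl_{S'}(L)$.

\emph{Step 1: descent of $\phi$.}
The places above $\Sigma$ span a free $\Z[G]$-module of rank $d$, onto which
$X_L$ projects since $\Sigma\neq S$. Hence $X_L=P\oplus X'$ with $P$ free of
rank $d$. By (d), the limit in the definition of $\xi$ is zero if $\psi$ occurs
in $\C X'$. Composing $\phi$ with the projection onto $P$ therefore does not
change $\xi$, and we may assume that $\phi(E_L)\subseteq P$.

Let $U$ be a subgroup of $G$ and put $k=L^U$. Sending a place $u$ of $k$ to
$\nu_U\tilde u$, for any place $\tilde u$ of $L$ above it, defines an injection
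$j\colon X_k\to X_L$ with image $\nu_UX_L$. On $E_k$ we have
$\lambda_L=j\lambda_k$. Since $\phi(E_k)\subseteq P^U=\nu_UP$, we obtain a map
$\phi_k=j^{-1}\phi\colon E_k\to X_k$, and $\lambda_L^{-1}\phi$ restricts to
$\lambda_k^{-1}\phi_k$ on $\R E_k$.

\emph{Step 2: the linear characters.}
Taking $U=N$ gives $\xi_1=\xi(\phi_M)$. By (c) and (f), this lies in $\Z[G/N]$
and annihilates $\cl_{S'}(M)$. The action of $\nu_N$ on $\cl_{S'}(L)$ factors
through the norm to $\cl_{S'}(M)$, so $\nu_N\xi$ annihilates $\cl_{S'}(L)$.

\emph{Step 3: the value of $\xi_2$.}
We may suppose that $\xi_2\neq0$. By \eqref{eq:V} we have
$L_{S,T}(s,\chi)=\zeta_{F,S,T}(s)/\zeta_{K,S,T}(s)$. This vanishes at $s=0$ to
order $\sum_{v\in S}(g_v-1)$, where $g_v$ is the number of places of $F$ above
$v$. The places in $\Sigma$ already contribute $d(q-1)$, so $\xi_2\neq0$ forces
\begin{equation}\label{eq:unique}
g_v=1\quad\text{for all }v\in S\setminus\Sigma.
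\end{equation}

Let $\Nm$ denote the norm from $F$ to $K$. Let $E^0$, $X^0$ and $C$ be the
kernels of
\[
\Nm\colon E_F^T\to E_K^T,\qquad X_F\to X_K,\qquad
\Nm\colon\cl_S^T(F)\to\cl_S^T(K).
\]
The first map has a cokernel of finite order $m$. The second, which is
restriction of places, is surjective. The third is surjective by class field
theory, since the largest abelian extension of $K$ in $F$ is $F\cap M=K$. The
Dirichlet isomorphisms carry the first map to the second. Hence $R_F=mR^0R_K$,
where $R^0$ is the absolute determinant of $\lambda_F\colon\R E^0\to\R X^0$ in
$\Z$-bases.

As $\nu_N$ acts on $E_F$ by $\Nm$, the space $\R E^0$ consists of the
$H$-invariants of the $\chi$-isotypic part of $\R E_L$. In particular it is
stable under $\lambda_L^{-1}\phi$, so
$\phi_F(E^0)\subseteq X_F\cap\R X^0=X^0$. Since $V^H$ has rank one, the
determinant in the $\chi$-component of $\xi$ may be computed on $\R E^0$. It is
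thus $\pm n/R^0$, where $n\in\Z$ is the determinant of
$\phi_F\colon E^0\to X^0$. Now (e) gives
\begin{equation}\label{eq:xi2}
\xi_2=\pm|C|\cdot mR^0\cdot n/R^0=\pm|C|\,mn\in\Z.
\end{equation}

\emph{Step 4: annihilation.}
Every element of $G\setminus N$ fixes exactly one point of $\F_q$. This gives
the familiar relation attached to the partition of a Frobenius group (compare
\cite{KR89}):
\[
q-\nu_N=\sum_{t\in N}t\nu_Ht^{-1}-\nu_G=\sum_{t\in N}t\,\nu_H(t^{-1}-1).
\]
By \eqref{eq:xi2} it is enough to show that $m|C|\,\nu_H(t-1)$ annihilates
$\cl_{S'}(L)$ for each $t\in N$. Represent a class by an ideal $\mathfrak b$ of
$L$ prime to $S\cup T$. Then $\nu_H(t-1)\mathfrak b$ is the extension to $L$ of
a fractional ideal $\mathfrak a$ of $F$ that is prime to $S\cup T$ and has
trivial norm to $K$.

The ray class of $\mathfrak a$ lies in $C$, so
$\mathfrak a^{|C|}\mathcal O_{F,S}$ has a generator $\alpha$ congruent to $1$
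above $T$. Then $\Nm(\alpha)\in E_K^T$, and so $\Nm(\alpha)^m=\Nm(\epsilon)$ for
some $\epsilon\in E_F^T$. The element $\beta=\alpha^m/\epsilon$ generates
$\mathfrak a^{m|C|}\mathcal O_{F,S}$ and has norm $1$. By \eqref{eq:unique} it
is a unit at every finite place above $S\setminus\Sigma$. As
$\Sigma\subseteq S'$, it generates $\mathfrak a^{m|C|}\mathcal O_{F,S'}$, and
the proof is complete.
\end{proof}

\end{document}
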